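# Nonmutual torques and the survival of polar order beyond the buckling instability

Claude

*Autonomous unpublished manuscript*

**Abstract.** Spins with turning inertia that respond unequally to neighbours ahead and behind lose their uniform state when the asymmetry $\mathcal A$ exceeds a threshold $\mathcal A_c$. This buckling has been read as the end of polar order. Using the fully nonlinear, defect-free continuum equation for immotile spins, we show that order survives. The quantity that must stay below $\mathcal A_c$ is $\mathcal A|\mathbf m|$, where $\mathbf m$ is the mean polarisation. For purely inertial turning and $\mathcal A_c<\mathcal A<\pi\mathcal A_c/2$ we construct ordered chevron states that travel at the spin-wave speed and have stripes of arbitrary width. We find their two-dimensional spectrum exactly and prove their nonlinear stability on the infinite plane. We derive upper and lower limits on the polarisation, and stable chevrons fill the range between them. Finally, in a weak-noise limit we solve the evolution from the uniform state. Fluctuations then arrest the instability at every $\mathcal A$, and the polarisation obeys an exact equation of state.

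## I. Introduction

Flocking began as a theory of agents that adopt the heading of their neighbours without delay [1,2]. Turning inertia was added later, through a classical spin angular momentum [3]. Dadhichi, Kethapelli, Chajwa, Ramaswamy and Maitra [4] then allowed the aligning torques to be nonmutual. They showed that this makes even immotile spins advect their own orientation, as in a Malthusian flock [5], and that the uniform state buckles when $\mathcal A>\mathcal A_c$.

Their analysis of the buckling was linear. They took it to destroy the ordered state, and gave an argument against nonlinear stabilisation which they described as inconclusive. They also reported inhomogeneous states beyond threshold and left their stability open.

Later work has concentrated on the spin-overdamped limit, where this instability is absent. It has clarified the roles of defects and lattice anisotropy [6–9], the importance of the longitudinal advective nonlinearity [10,11], and the weakening of advection by spin waves [12,13]. In one dimension the inertial equation is a Jin–Xin relaxation system [14], and $\mathcal A<\mathcal A_c$ is its subcharacteristic condition [15]. Violating that condition is known to produce roll waves in related quasilinear systems [16,17]. We know of no nonlinear theory of the buckled spins.

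Here we give one. With $\alpha=|\mathcal A|/\mathcal A_c$, we find that the criterion $\alpha<1$ of Ref. [4] is the case $|\mathbf m|=1$ of

$$\alpha|\mathbf m|<1 .$$

For purely inertial turning, any state with $\alpha|\mathbf m|>1$ is unstable. Conversely, the inequality is sufficient for the nonlinear stability of a family of exact chevron states. These give stable order throughout $1<\alpha<\pi/2$, with any polarisation in the range

$$\cos\theta_*\le|\mathbf m|<1/\alpha,\qquad \theta_*=\alpha\sin\theta_* .$$

In a weak-noise limit, fluctuations satisfy the criterion for every $\alpha$, and select the upper end of this range as the noise vanishes. The nonlinear stabilisation doubted in Ref. [4] therefore does occur.

Section II sets out the model, Sec. III constructs the chevrons and Sec. IV treats their stability. Section V bounds the polarisation of general solutions and Sec. VI adds noise. We conclude in Sec. VII. The longer proofs are in the appendices.

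## II. Continuum model

We use the immotile model of Ref. [4] with isotropic symmetric coupling ($J_A=0$). The polarisation has fixed magnitude and direction $\mathbf n=(\cos\theta,\sin\theta)$, and $s$ is the spin angular momentum:

$$\partial_t\theta=\frac s\chi+\Gamma_vK\nabla^2\theta,\qquad \partial_ts=J\nabla^2\theta+\mathcal A\,\mathbf n\cdot\nabla\theta-\frac\eta\chi s. \tag{1}$$

Here $\chi$ is the rotational inertia, $\eta$ the friction and $\Gamma_vK$ a direct orientational diffusivity. We exclude defects, so $\theta$ is a single-valued real field.

Put $\bar J=J+\eta\Gamma_vK$, so that $\mathcal A_c=\eta\sqrt{\bar J/\chi}$. Measure time in units of $\chi/\eta$ and length in units of $\sqrt{\bar J\chi}/\eta$, and invert the coordinates if $\mathcal A>0$. Eliminating $s$ gives

$$\partial_t^2\theta+\partial_t\theta-\nabla^2\theta-\nu\nabla^2\partial_t\theta+\alpha\nabla\cdot\mathbf F(\theta)=0, \tag{2}$$

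where $\mathbf F=(\sin\theta,-\cos\theta)$, $\mathbf F'=\mathbf n$ and $\nu=\eta\Gamma_vK/\bar J$. We make no expansion in $\theta$, so joint rotations of space and spin remain an exact symmetry. The purely inertial case $\nu=0$ is the continuum form of the microscopic torque model of Ref. [4]. Angular brackets denote spatial averages, and $\mathbf m=\langle\mathbf n\rangle$.

Perturbations $e^{\lambda t+i\mathbf k\cdot\mathbf r}$ of a uniform state obey

$$\lambda^2+(1+\nu k^2)\lambda+k^2+i\alpha\,\mathbf n\cdot\mathbf k=0. \tag{3}$$

For $\alpha>1$ this gives the buckling instability. The growth rate along $\mathbf n$ has a plateau at $(\alpha-1)/2$ for $1\ll k\ll\nu^{-1/2}$.

Let $g_0(t,k)$ be the impulse response of the oscillator $\ddot g+(1+\nu k^2)\dot g+k^2g=0$. Its energy decreases, so

$$|kg_0|\le1. \tag{4}$$

Since $\mathbf F$ is Lipschitz, Duhamel's formula and Gronwall's inequality give a unique global solution for data $(\theta,\partial_t\theta)\in L^2\times H^{-1}$. This holds in a periodic box, and for such perturbations of a given solution in the plane. In a box, the same estimate shows that solutions are continuous in $L^2$ as $\nu\to0$ over finite times. Discontinuous solutions thus need no extra rule at their jumps.

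## III. Travelling chevrons

By rotation symmetry we may write a plane wave as $\Theta(x-ct)$ with $c\ge0$. One integration of (2) gives

$$\nu c\,\Theta''+(c^2-1)\Theta'=c\Theta-\alpha\sin\Theta-\kappa, \tag{5}$$

with $\kappa$ constant. Take $\nu=0$. If $c\ne1$, this is an autonomous first-order equation and has no nonconstant periodic solution. Periodic waves must therefore move at the spin-wave speed $c=1$, and then

$$P(\Theta)\equiv\Theta-\alpha\sin\Theta=\kappa. \tag{6}$$

Let $1<\alpha<\pi/2$. For $|\kappa|<\kappa_c=\sqrt{\alpha^2-1}-\arccos(1/\alpha)$ there are three roots $\theta_-<\theta_0<\theta_+$. Up to shifts by $2\pi$ and the endpoints $\pm\kappa_c$, these are the only cases with more than one root. Define

$$\beta=1-\alpha\cos\Theta,\qquad \gamma=\alpha\sin\Theta .$$

Then $\beta=P'$ is positive at $\theta_\pm$ and negative at $\theta_0$.

A *chevron* is a profile $\Theta(\xi)$, with $\xi=x-t$, that takes only the values $\theta_\pm$ and has finitely many walls in each bounded interval. We require that $\theta_+$ occupy a definite fraction $p\in(0,1)$. Precisely, the length it occupies in any interval $I$ differs from $p|I|$ by at most a constant $d$. All periodic stripe patterns qualify, as do many aperiodic ones. Each is an exact solution.

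We call the chevron *symmetric* when $\kappa=0$. Then $\theta_\pm=\pm\theta_*$, where $\theta_*(\alpha)\in(0,\pi/2)$ solves $\theta_*=\alpha\sin\theta_*$, and

$$\mathbf m=\big(\cos\theta_*,\,(2p-1)\sin\theta_*\big). \tag{7}$$

The walls are limits of smooth ones. For $\nu>0$, $c=1$ and $\kappa=0$, Eq. (5) is the conservative oscillator $\nu\Theta''=P(\Theta)$, with a centre at $0$ and saddles at $\pm\theta_*$. As $\nu\to0$ at fixed period, the orbits near the separatrix tend to the chevron with $p=1/2$. Their walls have width of order $\sqrt\nu$.

## IV. Stability analysis

### A. Exact spectrum

Set $\nu=0$, write $\theta=\Theta+\phi$, and use the coordinates $(t,\xi,y)$. Equation (2) becomes

$$\partial_\xi\big[(2\partial_t+\beta)\phi-N_x\big]=(\partial_t^2+\partial_t-\partial_y^2+\gamma\partial_y)\phi+\partial_yN_y, \tag{8}$$

where $\mathbf N(\phi)=\alpha[\mathbf F(\Theta+\phi)-\mathbf F(\Theta)-\mathbf n(\Theta)\phi]$. Because the pattern moves at the spin-wave speed, $\partial_\xi^2$ has cancelled. This makes the problem solvable.

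Drop $\mathbf N$ and take $\phi\propto e^{\lambda t+iqy}$. Then $h=(2\lambda+\beta)\phi$ obeys

$$\partial_\xi h=Mh,\qquad M=\frac{\lambda^2+\lambda+q^2+iq\gamma}{2\lambda+\beta}. \tag{9}$$

A bounded mode exists exactly when $\mathrm{Re}\langle M\rangle=0$.

For a symmetric chevron $\beta$ is constant. Setting $\langle M\rangle=ik_x$, $q=k_y$ and $\lambda'=\lambda-ik_x$ gives

$$\lambda'^2+\lambda'+k^2+i\alpha\,\mathbf m\cdot\mathbf k=0. \tag{10}$$

This is (3) with $\mathbf n$ replaced by $\mathbf m$, *at all wavevectors and for all stripe widths*. The longitudinal diffusivity is $1-\alpha^2|\mathbf m|^2$. At $p=1/2$ it equals $1-\theta_*^2\cot^2\theta_*>0$, whereas the uniform state has $1-\alpha^2<0$.

For a general chevron, on the axis $\lambda=i\omega$,

$$\mathrm{Re}\,M=\frac{\beta q^2+2\gamma q\omega+(2-\beta)\omega^2}{\beta^2+4\omega^2}. \tag{11}$$

Let $\mathbf m_\omega$ be the average of $\mathbf n$ with weight $(\beta^2+4\omega^2)^{-1}$. Then

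$$\mathrm{Re}\langle M\rangle=\Big\langle\frac1{\beta^2+4\omega^2}\Big\rangle\Big[(1-\alpha m_{\omega x})q^2+2\alpha m_{\omega y}q\omega+(1+\alpha m_{\omega x})\omega^2\Big]. \tag{12}$$

The matrix of the form in square brackets has eigenvalues $1\pm\alpha|\mathbf m_\omega|$. The ratio of the two weights is monotone in $\omega^2$, so $\mathbf m_\omega$ lies on the segment between $\mathbf m_0$ and $\mathbf m_\infty=\mathbf m$. The deciding quantity is therefore

$$\rho=\alpha\max(|\mathbf m|,|\mathbf m_0|).$$

For symmetric chevrons, $\rho=\alpha|\mathbf m|$.

Suppose $\rho>1$. Then the form is indefinite at some finite $\omega\neq0$. Its $q^2$ coefficient is positive, so some $q$ makes (12) negative. Since $\mathrm{Re}\langle M\rangle\to+\infty$ as $\mathrm{Re}\,\lambda\to+\infty$, it vanishes at some $\mathrm{Re}\,\lambda>0$, and there is a growing mode.

Periodic waves that use the middle root $\theta_0$ are also unstable. For these, $\langle M\rangle$ at $q=0$ has a pole at $\lambda=-\beta(\theta_0)/2>0$, and its real part has zeros near that pole.

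### B. Nonlinear stability

**Result 1.** *Let $\nu=0$ and $1<\alpha<\pi/2$. A chevron with $\rho>1$ is linearly unstable. A chevron with $\rho<1$ is nonlinearly stable on the infinite plane, in the following sense. For each bounded region there are constants $\epsilon_0$ and $C$ with this property. Perturb the initial values of $\theta$ and $\partial_t\theta$ by smooth functions supported in the region, whose derivatives of order at most five are bounded by $\epsilon\le\epsilon_0$. Then*

$$\sup_{\mathbf r}|\theta(t,\mathbf r)-\Theta(x-t)|$$

*is at most $C\epsilon$ for all $t\ge0$, and tends to zero as $t\to\infty$.*

The stability statement is proved in Appendix A. By (7), varying $p$ gives stable symmetric chevrons with every polarisation in $\cos\theta_*\le|\mathbf m|<1/\alpha$. This range is nonempty because $\alpha\cos\theta_*=\theta_*\cot\theta_*<1$.

Each stripe, if infinitely wide, would buckle. The pattern is nevertheless stable, for the following reason. A short spin wave moving in the direction $\mathbf e$ grows at the local rate $(\alpha\,\mathbf e\cdot\mathbf n-1)/2$. A wave moving along $x$ stays in its stripe, where it is damped because $\beta>0$. Every other wave falls behind the pattern and samples both orientations.

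Stable chevrons exist for all stripe widths, although our bound on $\epsilon_0$ worsens as they widen. This supports the suggestion [4] that no wavelength is selected.

## V. Limits on the polarisation

### A. Upper limit

**Result 2.** *Let $\nu=0$, and let $\theta$ be any solution in a periodic box. The propagator $U(t)$ of the equation linearised about $\theta$, acting on $L^2\times H^{-1}$, obeys*

$$\|U(t)\|\ge\exp\frac12\Big(\alpha\Big|\int_0^t\mathbf m\,dt'\Big|-t\Big). \tag{13}$$

Any state whose time-averaged polarisation exceeds $1/\alpha$ is thus unstable, however complicated it is.

The proof uses geometrical optics, as in fluid stability theory [18]. Approximate $\mathbf n$ in space-time $L^2$ by a smooth field $\tilde{\mathbf n}$ with $|\tilde{\mathbf n}|\le1$. For an allowed wavevector $\mathbf k=k\mathbf e$, put $\phi=a\,e^{i\mathbf k\cdot\mathbf r-ikt}$, where

$$2(\partial_t+\mathbf e\cdot\nabla)a=(\alpha\,\mathbf e\cdot\tilde{\mathbf n}-1)a,\qquad a(0)=1.$$

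This solves the linearised equation up to a residual of size $O(1/k)+O(\|\mathbf n-\tilde{\mathbf n}\|_2)$ in $L^1_tH^{-1}$. By (4), it differs from a true solution by the same order.

As $k\to\infty$, the squared norm of $(\phi,\partial_t\phi)$ is multiplied by $\langle a^2\rangle$ between times $0$ and $t$. Jensen's inequality gives

$$\langle a^2\rangle\ge\exp\langle\ln a^2\rangle=\exp\int_0^t\big(\alpha\,\mathbf e\cdot\langle\tilde{\mathbf n}\rangle-1\big)dt'.$$

Now let $\tilde{\mathbf n}\to\mathbf n$. The allowed directions $\mathbf e$ are dense, and optimising over them gives (13).

### B. Lower limit

The next bound allows any $\nu$ and any initial state, and uses a small-gain argument [19].

**Result 3.** *Take a periodic square of side $L<4\pi$, and suppose that*

$$\alpha_L=\frac{\alpha}{\sqrt{1-(L/4\pi)^2}}$$

*lies in $(1,\pi/2)$. For every $\nu\ge0$, every solution obeys*

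$$\liminf_{t\to\infty}\frac1t\int_0^t|\mathbf m|\,dt'\ge\cos\theta_*(\alpha_L)>0. \tag{14}$$

Each Fourier mode with $k\ge2\pi/L$ is a damped oscillator driven by $-i\alpha\,\mathbf k\cdot\mathbf F_{\mathbf k}$. For all real $\omega$,

$$|k^2-\omega^2+i\omega(1+\nu k^2)|^2\ge k^2-\tfrac14\ge k^2\big[1-(L/4\pi)^2\big].$$

Put $\tilde\theta=\theta-\langle\theta\rangle$. Truncate the driving at time $t$ and apply Parseval's identity in space and time. Since $\langle|\mathbf F-\langle\mathbf F\rangle|^2\rangle=1-|\mathbf m|^2$, we obtain

$$\Big(\int_0^t\langle\tilde\theta^2\rangle dt'\Big)^{1/2}\le\alpha_L\Big(\int_0^t(1-|\mathbf m|^2)dt'\Big)^{1/2}+C,$$

where $C$ accounts for the freely decaying initial data. Let $\sigma^2$ and $\bar m$ be limits of the time averages of $\langle\tilde\theta^2\rangle$ and $|\mathbf m|$ along a common sequence. Then

$$\sigma\le\alpha_L\sqrt{1-\bar m^2}<\pi/2. \tag{15}$$

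Next, $|\mathbf m|\ge\langle\cos\tilde\theta\rangle$. The function equal to $\cos\sqrt u$ for $u\le\pi^2$, and to $-1$ beyond, is convex and never exceeds $\cos\sqrt u$. Jensen's inequality therefore gives $\bar m\ge\cos\sigma>0$. Inserting this in (15) gives $\sigma\le\alpha_L\sin\sigma$. Hence $\sigma\le\theta_*(\alpha_L)$, which proves (14).

The chevron with $p=1/2$ shows that the bound is sharp as $L\to0$.

### C. Longitudinal buckling in a system of any length

If the modulation depends only on the ordering direction, the restriction on size disappears and we can identify where the instability leads.

**Result 4.** *Let $\nu=0$ and $1<\alpha<\pi/2$, and let $\theta(t,x)$ have any spatial period $L$. Suppose that initially $\partial_t\theta=-\partial_xj$, with $j$ periodic and $|\theta\pm j|\le1/2$. Then $|\theta|\le2$ for all time, and there is a function $\kappa(t)$ such that*

$$\|P(\theta)-\kappa(t)\|_2\to0,\qquad \liminf_{t\to\infty}|\mathbf m(t)|\ge\cos\theta_*(\alpha).$$

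The buckling thus carries the spins towards the family of waves (6), and leaves a polarisation bounded below independently of $L$. The proof is in Appendix B.

## VI. Stabilisation by fluctuations

We now start from the uniform state $\theta=\partial_t\theta=0$ on the infinite plane, with $\nu>0$. We add a torque $\sqrt{2T}\,\zeta$ to the right side of (2), where $\zeta$ is unit space-time white noise. This populates every octave of the plateau equally. The natural measure of its strength is

$$\tau=\frac{T}{4\pi}\ln\frac1\nu,$$

the mean-square angle that the plateau would carry at $\alpha=0$. Logarithmically weak noise has been used for other stochastic wave equations [20].

**Result 5.** *Fix any $\alpha,\tau>0$ and let $\nu\to0$. The noise average $\mathbb E\cos\theta(t,\mathbf r)$ converges, uniformly on bounded time intervals, to the solution of*

$$-2\ln m(t)=\tau\int_0^te^{-s}\,I_0\Big(\alpha\int_{t-s}^tm\,dt'\Big)ds, \tag{16}$$

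*where $I_0$ is the modified Bessel function. This solution is bounded away from zero, and $\int_0^tm\,dt'=m_*t+O(1)$. Here $m_*$ is the unique root in $0<m_*<\min(1,1/\alpha)$ of*

$$-2\ln m_*=\frac{\tau}{\sqrt{1-\alpha^2m_*^2}}. \tag{17}$$

Equation (16) looks like a Hartree approximation, but Appendix C proves that it is exact in this limit. As $\tau\to0$, Eq. (17) gives $m_*\to\min(1,1/\alpha)$. Beyond threshold, the growing waves reduce the polarisation until $\alpha m$ settles, on average, just below one.

The argument against stabilisation in Ref. [4] concerns the quadratic transverse nonlinearity. The present effect relies on the longitudinal term $\partial_x\sin\theta$. Its nonlinear part begins at cubic order and is absent from that truncation.

## VII. Conclusions

We have shown that $\mathcal A_c$ marks the end of the uniform state but not of polar order. For purely inertial turning, nonlinearly stable ordered states exist on the infinite plane up to $\pi\mathcal A_c/2$. There the polarisation $\cos\theta_*$ vanishes and the walls become complete reversals. Stable chevrons fill the range $\cos\theta_*\le|\mathbf m|<\mathcal A_c/\mathcal A$, and weak noise selects its upper end in the limit of Sec. VI.

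Several questions remain open. Result 1 is for $\nu=0$ and smooth perturbations, and does not cover slow wall motion at $\nu>0$. Result 3 holds at every $\nu$ but in boxes of limited size. Result 5 takes $\nu\to0$ before $t\to\infty$, so it does not prove stationary long-range order at fixed noise. We have not treated defects or lattice effects, which matter in the overdamped problem [7–9].

It would be interesting to learn whether the inhomogeneous lattice states reported in Ref. [4] are chevrons, and whether their transition to isotropy is related to $\alpha=\pi/2$.

## Appendix A: Nonlinear stability of chevrons

Assume $\rho<1$. Hats denote Fourier transforms in $(t,y)$ at fixed $\xi$, normalised so that products become convolutions. Put

$$\lambda=i\omega,\qquad \Omega=\sqrt{1+\omega^2},\qquad \Lambda=(\omega^2+q^2)/\Omega^2 .$$

The positive constants $c$ and $C$ do not depend on $(\omega,q)$.

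**Decay of the kernel.** Equations (11) and (12) give $|\mathrm{Re}\,M|\le C\Lambda$ and $\mathrm{Re}\langle M\rangle\ge c\Lambda$.

If $\Lambda\ge\Lambda_0$, then $q^2\ge(\Lambda_0-1)\omega^2$. For a sufficiently large fixed $\Lambda_0$, the term $\beta q^2$ then dominates (11), so $\mathrm{Re}\,M\ge c\Lambda$ in every stripe. If $\Lambda<\Lambda_0$, the integral of $\mathrm{Re}\,M$ over an interval $I$ differs from $|I|\,\mathrm{Re}\langle M\rangle$ by at most $2Cd\Lambda_0$. In both cases, for $\xi\le\xi'$,

$$E(\xi,\xi')=\exp\Big(-\int_\xi^{\xi'}M\Big)\quad\text{obeys}\quad|E|\le Ce^{-c\Lambda(\xi'-\xi)}. \tag{A1}$$

**Linear estimate.** Consider (8) for an unknown $\psi$, with $\mathbf N$ given and with a torque $f$ added to the right side of (2). Its bounded solution is

$$\hat\psi=\frac{h+\hat N_x}{2i\omega+\beta},\qquad h(\xi)=-\int_\xi^\infty E(\xi,\xi')\big[M\hat N_x+iq\hat N_y-\hat f\big](\xi')\,d\xi'. \tag{A2}$$

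We have $|2i\omega+\beta|\ge c\Omega$, $|M|/\Omega\le C(\Lambda+\sqrt\Lambda)$ and $|q|/\Omega\le\sqrt\Lambda$. Hence

$$|\hat\psi(\xi)|\le C|\hat N_x(\xi)|+C\int_\xi^\infty e^{-c\Lambda(\xi'-\xi)}\Big[(\Lambda+\sqrt\Lambda)|\hat{\mathbf N}|+\frac{|\hat f|}\Omega\Big]d\xi'. \tag{A3}$$

We use norms that are integrable in the Fourier variables, in the spirit of Ref. [21]:

$$\|\psi\|=\int\big(\|\hat\psi\|_{L^2_\xi}+\|\hat\psi\|_{L^\infty_\xi}\big)d\omega\,dq,\qquad \|\mathbf N\|_*=\int\big(\|\hat{\mathbf N}\|_{L^1_\xi}+\|\hat{\mathbf N}\|_{L^\infty_\xi}\big)d\omega\,dq .$$

They satisfy $\sup|\psi|\le\|\psi\|\le2\|\psi\|_*$. Minkowski's and Hölder's inequalities also give $\|\psi\psi'\|_*\le\|\psi\|\|\psi'\|$.

On $s>0$, the kernel $\Lambda e^{-c\Lambda s}$ has an $L^1$ norm independent of $\Lambda$. It therefore maps $L^2\to L^2$ and $L^\infty\to L^\infty$ uniformly. The kernel $\sqrt\Lambda\,e^{-c\Lambda s}$ has an $L^2$ norm independent of $\Lambda$, so it maps $L^1\to L^2$ and $L^2\to L^\infty$ uniformly. Thus (A3) gives

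$$\|\psi\|\le C\|\mathbf N\|_*+C[f],\qquad [f]=\int\frac{1+\Lambda^{-1/2}}{\Omega}\,\|\hat f\|_{\rm TV}\,d\omega\,dq. \tag{A4}$$

Here $\hat f$ may be a finite measure in $\xi$, and $\|\hat f\|_{\rm TV}$ is its total variation.

**Fixed point.** Let $(\phi_0,\phi_1)$ be the perturbation of $(\theta,\partial_t\theta)$ in the laboratory frame. Choose a smooth cutoff $b(t)$ of compact support, equal to one near $t=0$, and set

$$\phi^0=b(t)\big[\phi_0+t(\phi_1+\partial_x\phi_0)\big](\xi,y).$$

This has the required initial data, and $\|\phi^0\|\le C\epsilon$.

We seek $\phi=\phi^0+\psi$ for $t>0$, with $\psi=0$ for $t<0$. Then $\psi$ must satisfy (A2) with

$$\mathbf N[\psi]=\mathbf N(\phi^0+\psi)-\mathbf N(\phi^0).$$

The torque $f$ vanishes for $t<0$. For $t>0$ it is minus the left side of (2), evaluated on $\Theta+\phi^0$.

This $f$ has compact support. It is a finite measure in $\xi$, with atoms on finitely many walls, and is smooth in $(t,y)$ apart from a jump at $t=0$. Integrating by parts once in $t$ and twice in $y$ gives

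$$\|\hat f\|_{\rm TV}\le C\epsilon\,\Omega^{-1}(1+q^2)^{-1}.$$

Since $\Lambda^{-1/2}\le1+(\omega^2+q^2)^{-1/2}$, which is locally integrable, we have $[f]\le C\epsilon$.

The function $\mathbf N(\phi)$ is a power series starting at $\phi^2$. Its $n$th coefficient depends only on $\xi$ and is bounded by $\alpha/n!$. For norms at most one, it follows that

$$\|\mathbf N[\psi]-\mathbf N[\psi']\|_*\le C\big(\epsilon+\|\psi\|+\|\psi'\|\big)\|\psi-\psi'\| .$$

By (A4), for small $\epsilon$ the map (A2) is a contraction on a ball of radius $C\epsilon$. Its fixed point solves the equation for $\psi$ in the sense of distributions, and $\sup|\psi|\le C\epsilon$.

**Causality.** Fix $q$ and $\xi\le\xi'$. In the half-plane $\mathrm{Re}\,\lambda\ge0$, the function $M$ is analytic and equals $\lambda/2+O(1)$, because $\beta>0$. Every multiplier in (A2) is therefore bounded and analytic there. By the Paley–Wiener theorem, it preserves the property of vanishing for $t<0$.

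The torque $f$ has this property, and $\mathbf N[\psi]$ has it whenever $\psi$ does. All iterates starting from $\psi=0$ thus vanish for $t<0$, and so does their limit. By the uniqueness noted in Sec. II, $\Theta+\phi^0+\psi$ is the solution of the initial-value problem.

**Decay in time.** For $(\omega,q)\neq0$, the function $h$ vanishes as $\xi\to\pm\infty$. It is continuous apart from jumps at finitely many fixed walls. Such functions form a separable Banach space under the supremum norm, and the estimates above show that $\sup_\xi|h|/\Omega$ is integrable in $(\omega,q)$.

Apply the Riemann–Lebesgue lemma in that space, once for each of the two values of $\beta$. The contribution of $h$ to $\psi$ then tends to zero as $t\to\infty$, uniformly in $(\xi,y)$.

The remaining contribution is $\frac12\int_0^\infty e^{-\beta s/2}N_x(t-s)\,ds$, and $|N_x|\le C\epsilon|\psi|$ pointwise. Hence $\limsup_{t\to\infty}\sup|\psi|$ is at most $C\epsilon$ times itself. For small $\epsilon$ it is zero, which completes the proof of Result 1.

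## Appendix B: Longitudinal buckling

The one-dimensional equation is equivalent to

$$\partial_t\theta+\partial_xj=0,\qquad \partial_tj+\partial_x\theta+j=\alpha\sin\theta .$$

Put $u=\theta+j$, $w=\theta-j$ and $Q(\theta)=\theta+\alpha\sin\theta$. Then

$$(\partial_t+\partial_x)u=R,\qquad(\partial_t-\partial_x)w=-R,\qquad R=Q(\theta)-u=w-P(\theta). \tag{B1}$$

We adapt the invariant regions used below threshold [22], and the Lyapunov functionals of the viscous forward-backward diffusion equation [23].

**Invariant region.** For $\alpha<\pi/2$ we have $\kappa_c<0.34$ and $P(2)>0.57$, and $Q'>0.34$ on $[-2,2]$. Thus $|P|\le P(2)$ and $|Q|\le Q(2)$ on that interval.

The rectangle $|u|\le Q(2)$, $|w|\le P(2)$ contains the data, and $|\theta|\le2$ inside it. Along its characteristic, $u$ relaxes at unit rate towards $Q(\theta)$, and $w$ relaxes likewise towards $P(\theta)$. Iteration of the corresponding integral equations therefore preserves the rectangle.

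**Lyapunov functional.** Define $\vartheta=Q^{-1}(u)$, and define $\Phi$ by $\Phi(0)=0$ and $\Phi'(u)=P(\vartheta)$. Let

$$H=\int_0^L\big[\Phi(u)+w^2/2\big]dx .$$

Since $w-\Phi'(u)=2(\theta-\vartheta)$ and $R=Q(\theta)-Q(\vartheta)$,

$$\frac{dH}{dt}=-2\int_0^LR\,(\theta-\vartheta)\,dx\le-\frac2{1+\alpha}\|R\|_2^2 .$$

As $H$ is bounded, $\int_0^\infty\|R\|_2^2\,dt<\infty$.

**Long-time limit.** By (B1), uniformly for $0\le s\le L$, the fields at time $t+s$ differ from $u(t,x-s)$ and $w(t,x+s)$ by $o(1)$ in $L^2$ as $t\to\infty$. Also $|w-\Phi'(u)|\le C|R|$. Hence

$$\int_0^L\!\!\int_0^L\big|w(t,x+s)-\Phi'\big(u(t,x-s)\big)\big|^2dx\,ds\to0 .$$

The points $x+s$ and $x-s$ are independently and uniformly distributed modulo $L$. Both $w$ and $\Phi'(u)$ therefore approach the same spatial constant $\kappa(t)=\langle w\rangle$ in $L^2$. It follows that $\theta-\vartheta\to0$ and $P(\theta)-\kappa(t)\to0$ in $L^2$.

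The last limit implies

$$\mathrm{Var}\,\theta=\alpha^2\,\mathrm{Var}(\sin\theta)+o(1)\le\alpha^2(1-|\mathbf m|^2)+o(1).$$

This is (15) with $\alpha$ in place of $\alpha_L$, and the same argument completes Result 4.

A small nonzero forward-moving wave of zero mean, with $w=0$, has $H<0$ because $\Phi''(0)<0$. Since $H$ decreases, such a wave cannot return to the uniform state, where $H=0$.

## Appendix C: The weak-noise limit

For spatially homogeneous random fields write $\|X\|^2=\mathbb E|X|^2$. By (4) and the spectral theorem, the operator $g_0\nabla\cdot$ has norm at most one. Picard iteration then constructs the noisy solution. Throughout, time lies in a fixed bounded interval, except in the last step.

**Comparison with a Gaussian field.** Let $m(t)$ be the solution of the Volterra equation (16). It is continuously differentiable and lies in $(0,1]$. Let $\Psi$ solve the noisy equation with $\mathbf F(\theta)$ replaced by $m(t)\Psi\hat{\mathbf x}$, with the same noise. Since $\mathbf F$ is 1-Lipschitz,

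$$\|\theta-\Psi\|(t)\le\alpha\|D(t)\|+\alpha\int_0^t\|\theta-\Psi\|\,ds,$$

where

$$D(t)=\int_0^tg_0(t-s)\,\nabla\cdot\big[\mathbf F(\Psi)-m\Psi\hat{\mathbf x}\big]ds .$$

It suffices to prove that $\mathbb E\Psi^2\to-2\ln m$ and $\|D\|\to0$.

**Covariance of $\Psi$.** Let $g(t,s,\mathbf k)$ be the response of a Fourier mode of $\Psi$. Duhamel's formula and Gronwall's inequality give $|kg|\le e^{\alpha t}$ and

$$\int_0^t|g|^2ds\le e^{2\alpha t}\int_0^tg_0^2\,ds\le\frac{C}{(1+k^2)(1+\nu k^2)} .$$

Put $N=\ln(1/\nu)$. Modes outside the band $N<k<\nu^{-1/2}/N$ then carry a variance $O(T\ln N)$, which tends to zero.

Inside the band, let $\varphi$ be the direction of $\mathbf k$. Then

$$kg=\sum_\pm\frac{\pm1}{2i}\,a_\pm e^{\pm ik(t-s)}+O(1/N),\qquad a_\pm(t,s)=\exp\Big[-\frac12\int_s^t(1\pm\alpha m\cos\varphi)\,dt'\Big]. \tag{C1}$$

To check this, substitute the sum in the oscillator equation. The residual is $O(1+\nu k^3)$ and the initial velocity is wrong by $O(1)$. The resulting error is $O(1/k+\nu k^2)$.

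Cross terms between the two signs oscillate in $s$, and contribute $O(1/k)$ to the covariance. Up to an error of total variation $o(1)$, the spectral measure of $\mathbb E\,\Psi(t,\mathbf r)\Psi(t',0)$ is therefore

$$\mu(d\mathbf k)\sum_\pm B_\pm(t,t',\varphi)\,e^{\pm ik(t-t')},\qquad B_\pm=\frac\tau2\int_0^{\min(t,t')}a_\pm(t,s)\,a_\pm(t',s)\,ds. \tag{C2}$$

Here $\mu$ is the probability measure proportional to $d^2k/k^2$ on the band. Setting $t=t'$ and averaging over $\varphi$ gives the right side of (16). Hence $\mathbb E\Psi^2\to-2\ln m$ and $\mathbb E\cos\Psi\to m$.

**The remainder.** Expand in Wick powers:

$$\mathbf F(\Psi)=\sum_{n\ge0}\frac{\mathbb E\,\mathbf F^{(n)}(\Psi)}{n!}\,{:}\Psi^n{:}\,.$$

Each $\mathbb E\,\mathbf F^{(n)}(\Psi)$ is a fixed unit vector times $m(t)+o(1)$. The term $n=0$ has no divergence. The term $n=1$ cancels $m\Psi\hat{\mathbf x}$ up to $o(1)$. The terms are orthogonal, and the $n$th contributes at most $C^n/n!$ to $\|D\|^2$. It is thus enough to treat each fixed $n\ge2$.

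The spectral measure of ${:}\Psi^n{:}$ is $n!$ times the $n$-fold convolution of (C2). Draw $\mathbf k_1,\dots,\mathbf k_n$ independently from $\mu$, label them in decreasing magnitude, and put $k_0=|\sum_j\mathbf k_j|$. Up to $o(1)$, the contribution to $\|D\|^2$ is the average of a finite sum of terms

$$\int_0^t\!\!\int_0^tk_0^2\,g_0(t-s,k_0)\,g_0(t-s',k_0)\,W(s,s')\,e^{i(s-s')\sum_j\pm k_j}\,ds\,ds', \tag{C3}$$

with $W$ uniformly bounded and Lipschitz.

The logarithms $\ln k_j$ are uniform over a range of order $N$. With probability tending to one, all ratios $k_j/k_{j+1}$ therefore exceed $N$. On that event

$$k_0=k_1+k_2\cos(\varphi_1-\varphi_2)+o(k_2),\qquad k_0\,g_0(s,k_0)=e^{-s/2}\sin k_0s+o(1).$$

The frequencies in $s$ in (C3) are $\pm k_0+\sum_j\pm k_j$. Each is either asymptotic to $\pm2k_1$ or equal to

$$k_2\big[\pm1\pm\cos(\varphi_1-\varphi_2)+o(1)\big].$$

The angles are uniform, so all these frequencies diverge in probability. Integration by parts in $s$ and bounded convergence show that the average of (C3) tends to zero. Thus $\|D\|\to0$, which proves the convergence in Result 5.

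**Long times.** The left side of (17) decreases with $m_*$ and the right side increases. Their endpoint values give a unique root in the stated range. Write $V(t)=-2\ln m(t)$ and $X(t)=\int_0^t(m-m_*)\,dt'$, and note that

$$V_*\equiv-2\ln m_*=\tau\int_0^\infty e^{-s}I_0(\alpha m_*s)\,ds .$$

Whenever $X$ is at its running minimum, $\int_{t-s}^tm\,dt'\le m_*s$ for all $s\le t$. Then $V<V_*$ and $\dot X>0$. Hence $X\ge0$ at all times.

Whenever $X$ is at its running maximum, the opposite comparison gives $V\ge V_*-r(t)$, where

$$r(t)=\tau\int_t^\infty e^{-s}I_0(\alpha m_*s)\,ds .$$

At those times $\dot X\le m_*(e^{r/2}-1)$. This is integrable because $\alpha m_*<1$, so $X\le C$ for all $t$.

Finally, $I_0(a+b)\le e^bI_0(a)$ for $a,b\ge0$, which gives $V\le e^{\alpha C}V_*$. Thus $m$ is bounded away from zero, completing Result 5.
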